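# Moduli of general type for Dolgachev surfaces and other elliptic surfaces

Claude

*Autonomous unpublished manuscript*

## I. Introduction

A simply connected minimal surface $S$ of Kodaira dimension one is elliptic over $\mathbb P^1$. It has at most two multiple fibres, of coprime multiplicities $p$ and $q$. These numbers and $n=\chi(\mathcal O_S)$ determine its deformation type, and gauge theory recovers them from the differentiable structure (see [FM], [Fr]). The computation of Bauer and Pidstrigatch [BP] was a step towards this result for $n=1$, the case of Dolgachev surfaces. A single homeomorphism type thus carries infinitely many families of algebraic surfaces.

The classification lists these families but says little about their geometry. For curves, abelian varieties and K3 surfaces the basic theorem in this direction is that all but finitely many moduli spaces are of general type [HM], [Ta], [GHS]. We prove the corresponding theorem for elliptic surfaces.

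To $S$ we attach its *configuration*: the Jacobian surface $J\to\mathbb P^1$ together with the points under the multiple fibres. By a *moduli space* we mean an irreducible component $M$ of the coarse moduli scheme [Se] of pairs $(S,h)$, with $h$ an ample class, which dominates the space of configurations. The map to that space has countable fibres, so it is generically finite. For Dolgachev surfaces every component qualifies, because its dimension is at least $-\chi(T_S)=10$, the number of moduli of configurations. The *index* $d$ of $S$ is the least positive degree of a divisor on a general fibre. It is a multiple of $pq$, and it equals $pq$ for $n=1$. We write $k$ for the primitive class on the ray of a fibre.

**Theorem.**

**(A)** *For every $n\ge1$ there is a number $d(n)$ with the following property. Every moduli space of polarized simply connected minimal surfaces of Kodaira dimension one, whose very general member has $\chi(\mathcal O_S)=n$ and index at least $d(n)$, is of general type.*

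**(B)** *A moduli space of polarized Dolgachev surfaces is of general type if $\{p,q\}$ is none of $\{2,3\}$, $\{2,5\}$, $\{3,4\}$ and $h$ is orthogonal to no $(-2)$-class in $k^\perp$.*

In particular, within each homeomorphism type only finitely many of these differentiable structures admit a moduli space which is not of general type. For all others, whatever the polarization, the very general surface cannot move in a family over a rational or elliptic curve.

It is elementary that $M$ is not unirational for large $p$, since a multiple fibre defines a point of the modular curve $X_1(p)$. This does not explain the theorem. A general Dolgachev surface is determined by its configuration and two torsion points, and these data form a uniruled variety: once the two fibres are fixed, the remaining Weierstrass coefficients are free. General type appears only on the covering defined by a polarization.

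The closest earlier results known to us concern polarized Enriques surfaces [GH], locally symmetric varieties [Bo], [Ma1], and varieties carrying a variation of Hodge structure with a full level structure [Br]. Our coverings are not Galois, and they may have unramified sheets both at infinity and along the divisor of nodal surfaces. Moreover, for $n=1$ the Hodge structure on $H^2$ does not vary. We meet the first difficulty with a general criterion, which follows Tai's strategy of showing that the obstructions to extending forms are few. We meet the second with canonical forms on Kuga varieties, as in [Sh], [Ma2].

The result is not complete. The number $d(n)$ is not effective, the three types excluded in (B) remain undecided, and no new differentiable invariant is obtained.

Chapter II proves the criterion. Chapter III describes the covering defined by a polarization and studies its monodromy. Chapter IV constructs logarithmic pluricanonical forms, and Chapter V puts the pieces together.

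## II. A criterion for general type

### II.a Orders of forms

Let $K$ be a function field of dimension $\ell$ over $\mathbb C$, with algebraic closure $\bar K$. A *valuation* $v$ of $K$ will mean the order along a prime divisor on a smooth model of $K$, together with an extension to $\bar K$. Choose coordinates $t,x_2,\dots,x_\ell$ at a general point of the divisor $t=0$. For a differential form $\omega$ with coefficients in $\bar K$, let $a_v(\omega)$ be the least value of a coefficient in the basis built from $dt/t,dx_2,\dots,dx_\ell$.

On a finite covering this basis remains a basis of logarithmic forms at the generic point of the divisor. Hence
$$a_v(\omega\wedge\omega')\ge a_v(\omega)+a_v(\omega'),\qquad a_v(df)\ge v(f)\quad(f\in\bar K).$$
We extend $a_v$ linearly to tensor products and formal rational powers of forms.

**2.1 Remark.** Let $Z$ be smooth with $\mathbb C(Z)\subset\bar K$, and suppose $v$ has a centre on $Z$. For a normal crossing divisor $D$, a local generator of $K_Z+D$ has $a_v\ge0$. If $v$ is nontrivial and integer valued on $\mathbb C(Z)$, a local generator of $K_Z$ has $a_v\ge1$, because one of the local coordinates can be chosen to vanish on the centre.

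Call an $m$-canonical form with coefficients in $\bar K$, where $m\in\mathbb Q_{>0}$, *regular* if $a_v\ge m$ for all $v$.

**2.2 Lemma.** *If the quotients of regular forms of equal degree generate a field of transcendence degree $\ell$, then $K$ is of general type. Likewise, let $B$ be a reduced divisor on a smooth projective model $Y$ of $K$. If we only require $a_v\ge0$ along $B$ and $a_v\ge m$ along the other prime divisors of $Y$, the conclusion is that $K_Y+B$ is big.*

*Proof.* Take powers to make the degrees integral. The elementary symmetric functions of the Galois conjugates of such a form lie in the (logarithmic) canonical ring. So the forms are integral over this ring, which therefore has transcendence degree $\ell+1$. $\square$

### II.b Coverings with few fixed points

Let a finite group $G$ act faithfully on a smooth projective variety $Y$ of dimension $\ell$. Let $B=\sum B_i$ be an invariant divisor with simple normal crossings. We assume that an element fixing a point preserves each $B_i$ through that point. This can be arranged by blowing up strata. Let $\Gamma$ be the orbifold fundamental group of $(Y\setminus B)/G$.

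A finite transitive $\Gamma$-set $O$ defines a finite normal covering $\pi:Y_O\to Y$ of degree $|O|$, étale outside $B$ and possibly disconnected. The group $G$ acts on it. We write $K_O$ for the function field of the irreducible variety $Y_O/G$.

Consider triples $(T,g,a)$ of the following kind:

- $g\in G$, and $T\ne Y$ is a connected component of $Y^g\cap\bigcap_{i\in I}B_i$, where $I$ indexes all the $B_i$ containing $T$.
- $a=(a_i)_{i\in I}$ consists of positive rational numbers such that $g$ acts on the normal line of $B_i$ along $T$ by $\exp(2\pi\sqrt{-1}\,a_i)$.

Note that $T$ is smooth and $a_i\in\frac1{|G|}\mathbb Z$. Near $y\in T$ take coordinates in which $g$ is diagonal and $B$ is a union of coordinate hyperplanes. Join a point $x\notin B$ to $gx$ by a path which turns the $i$-th boundary coordinate through the angle $2\pi a_i$ for $i\in I$, and which leaves the other boundary coordinates fixed.

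The class $\gamma_y$ of this path commutes with the loops around the branches of $B$ at $y$, and it is locally constant in $y$. So the triple defines a conjugacy class in $\Gamma$. We call its members *local elements*.

**2.3 Proposition.** *Suppose $K_Y+B$ is big. Let $O_1,O_2,\dots$ be finite transitive $\Gamma$-sets such that, for every local element $\gamma$, the proportion of points of $O_i$ fixed by $\gamma$ tends to zero. Then $K_{O_i}$ is of general type for large $i$.*

We need two estimates which are uniform in the covering.

**2.4 Lemma.** *Let $Z$ be smooth and projective of dimension $\ell$. Let $H$ be very ample, and put $H_1=K_Z+(\ell+1)H$. Let $\pi:Z'\to Z$ be a finite normal covering of degree $N$.*

1. *If $\pi$ is étale outside a reduced divisor $D$, then $h^0(Z',\pi^*(H_1+D))\ge N$.*
2. *Let $E\subset Z$ be a smooth irreducible divisor. Let $E'$ be a union of connected components of the scheme $\pi^{-1}(E)$, of degree $\rho$ over $E$. Then $h^0(E',\pi^*A)\le\rho\,h^0(E,A+H_1)$ for every line bundle $A$ on $E$.*

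*Proof.* Let $\tilde Z$ be a resolution of $Z'$. By the vanishing theorems of Grauert–Riemenschneider and Kawamata–Viehweg, the direct image of $\omega_{\tilde Z}$ on $Z$, twisted by $(\ell+1)H$, is $0$-regular. Hence it is globally generated. It has rank $N$, and $\omega_{Z'}\subset\pi^*(K_Z+D)$. This proves (1).

In codimension one the same sheaf is $(\pi_*\mathcal O_{Z'})^\vee\otimes H_1$. Its sections therefore give a map $\pi_*\mathcal O_{Z'}\to H_1^{\oplus s}$ which is injective on the fibre at the generic point of $E$. The sheaf $\pi_*\mathcal O_{E'}$ is a direct summand of $(\pi_*\mathcal O_{Z'})|_E$. It is torsion free on $E$, since a Cartier divisor on a normal variety has no embedded points. So it embeds in $H_1^{\oplus s}|_E$, and after a suitable projection in $H_1^{\oplus\rho}|_E$. $\square$

*Proof of 2.3.* Fix a very ample $H$ on $Y$ and put $L=K_Y+B+(\ell+1)H$. Choose an integer $m>0$ and a nonzero section $s$ of
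$$m(K_Y+B)-L-H-B.$$
Put $\mu=m|G|$. Only finitely many triples $(T,g,a)$ have $\sum a_i<m$. We call them *short*.

Fix a short triple and a set $O$, and let $\rho$ be the number of points of $O$ fixed by the corresponding local element. The points of $Y_O$ over $y\in T$ are the orbits in $O$ of the group generated by the loops around the branches of $B$ at $y$. Since $\gamma_y$ commutes with these loops, it fixes either all or none of the elements of an orbit. In the first case call the point *bad*. The bad points form an open and closed subset of $\pi^{-1}(T)$.

Let $Z$ be the blow up of $Y$ along $T$, with exceptional divisor $E$. If $T$ is a divisor, take $Z=Y$ and $E=T$. Let $Z'$ be the normalization of $Z$ in $Y_O$. The part $E'$ of the preimage of $E$ lying over the bad points is a Cartier divisor of degree $\rho$ over $E$. By 2.4(2), vanishing along $\mu E'$ imposes at most
$$\sum_{j=0}^{\mu-1}h^0\bigl(E',\pi^*(L-jE)\bigr)\le C\rho$$
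linear conditions on $H^0(Y_O,\pi^*L)$, with $C$ independent of $O$.

By 2.4(1) this space has dimension at least $|O|$. So for $O=O_i$ with $i$ large, there is a section $f\ne0$ which satisfies the conditions for all short triples at once. Restrict it to a component of $Y_O$ on which it is nonzero.

Let $s_B$ be the equation of $B$. For $x\in H^0(Y,H)$ the product $\omega_x=f\,x\,s\,s_B$ is an $m$-canonical form with coefficients in a finite extension of $K_O$. We claim that it is regular. For a valuation $v$ of $K_O$, Remark 2.1 gives
$$a_v(\omega_x)\ge v(f)+v(B).$$
Take a small disc transverse to the divisor of $v$ at a general point. Let $g\in G$ be the monodromy of its boundary. There are three cases.

- If $v(B)\ge m$, there is nothing to prove.
- If $v(B)=0$ and $g=1$, then $v$ is integer valued on $\mathbb C(Y)$, and 2.1 gives $a_v(\omega_x)\ge m$.
- Otherwise the boundary of the disc is the local element of a short triple, with $a_i=v(B_i)$. It is a closed loop in $Y_O/G$, so it fixes the sheet on which it lies. Hence the centre of $v$ on $Y_O$ consists of bad points, and $v(f)\ge\mu\,v(E)\ge\mu/|G|=m$.

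The quotients of the $\omega_x$ generate $\mathbb C(Y)$, so 2.2 applies. $\square$

## III. The covering defined by a polarization

### III.a The torsion class

Let $f:J\to\mathbb P^1$ be a general Jacobian surface with $\chi(\mathcal O_J)=n$. It has $12n$ nodal fibres and monodromy group $SL_2(\mathbb Z)$. Its only automorphisms as a fibration with section are $\pm1$. Put $\mathcal R=R^1f_*\mathbb Z$. For a finite set $\Sigma$ of points with smooth fibres let
$$\Lambda_\Sigma=H^1(\mathbb P^1\setminus\Sigma,\mathcal R).$$
Taking residues gives an exact sequence of lattices
$$0\to\Lambda_\emptyset\to\Lambda_\Sigma\to\bigoplus_{P\in\Sigma}\mathcal R_P\to0.\tag{$*$}$$
Here $\Lambda_\emptyset$ is the orthogonal complement of fibre and section in $H^2(J,\mathbb Z)$. The sequence is the weight filtration of a mixed Hodge structure with weights $2$ and $3$. We identify $\mathcal R\otimes\mathbb Q/\mathbb Z$ with the sheaf of torsion sections of $J$.

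**3.1 Lemma.** *A polarized surface $(S,h)$ with Jacobian $J$ and multiple fibres over $\Sigma$ determines a class $\xi\in\Lambda_\Sigma\otimes\mathbb Q/\mathbb Z$, which is locally constant in families. The residue of $\xi$ at $P\in\Sigma$ is a point of $J_P$ whose order is the multiplicity of the fibre. The index of $S$ is at most the square of the order of $\xi$.*

*Proof.* Let $e$ be the fibre degree of $h$. Over $\mathbb P^1\setminus\Sigma$, consider the local sections $x$ of $S$ for which $e\,x$ is fibrewise linearly equivalent to $h$. They form a torsor under the $e$-torsion of $J$. Such sections exist near a nodal fibre too, because $\mathbb C^*$ is divisible. The torsor defines a class in
$$H^1(\mathbb P^1\setminus\Sigma,\mathcal R\otimes\mathbb Q/\mathbb Z).$$
This group is $\Lambda_\Sigma\otimes\mathbb Q/\mathbb Z$, since $H^2(\mathbb P^1\setminus\Sigma,\mathcal R)=0$.

The image of $\xi$ in the Weil–Châtelet group is the class of the generic fibre of $S$. So its residue at $P$ is the Ogg–Shafarevich invariant of the multiple fibre, whose order is the multiplicity (see [FM, Ch. I]). If $\xi$ has order $r$, it comes from a torsor under the $r$-torsion. That torsor embeds in the generic fibre as a divisor of degree $r^2$. $\square$

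### III.b Monodromy

Let the configuration $(J,\Sigma)$ vary, with the points of $\Sigma$ labelled. Let $\Pi\subset\operatorname{Aut}\Lambda_\Sigma$ be a subgroup of finite index in the monodromy group, containing $-1$. If $\Sigma=\emptyset$ we assume $n\ge2$. Dually to $(*)$, the space $\Lambda_\Sigma^\vee\otimes\mathbb Q$ contains a plane $V_P\cong\mathcal R_P\otimes\mathbb Q$ for each $P\in\Sigma$.

**3.2 Lemma.** *Let $A\ne0$ be a subspace of $\Lambda_\Sigma^\vee\otimes\mathbb Q$ invariant under a subgroup of finite index in $\Pi$. If $\Sigma=\emptyset$, then $A$ is the whole space. Otherwise $A$ contains some $V_P$.*

*Proof.* For $\Sigma=\emptyset$ the monodromy group has finite index in the orthogonal group of the indefinite lattice $\Lambda_\emptyset$ [dJF, §4]. So its subgroups of finite index act irreducibly.

In general the dual space is $H^1(\mathbb P^1,\Sigma;\mathcal R\otimes\mathbb Q)$. An element $\chi$ of it is an $(\mathcal R\otimes\mathbb Q)$-torsor on $\mathbb P^1$ with a chosen point in its stalk at each $P\in\Sigma$. Move one point $P$ along a loop, keeping everything else fixed. This replaces the chosen point at $P$ by its parallel transport, so it changes $\chi$ by an element of $V_P$.

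Suppose that for every $P$ this change vanishes on a subgroup of finite index of such loops. Each chosen point then has a finite orbit. Its barycentre is a section of the torsor over an open set, and this section extends to $\mathbb P^1$ because $\mathcal R$ is the direct image of its restriction. The section is unique and equals the chosen point, since no nonzero vector has a finite orbit under $SL_2(\mathbb Z)$. Thus $\chi=0$.

It follows that $A$ meets some $V_P$ nontrivially. By irreducibility it contains $V_P$. $\square$

**3.3 Proposition.** *Let $\xi_i\in\Lambda_\Sigma\otimes\mathbb Q/\mathbb Z$. Suppose that the orders of the $\xi_i$, and those of their residues at each $P\in\Sigma$, tend to infinity. Then for every $\gamma\in\Pi\setminus\{\pm1\}$, the proportion of elements $\xi\in\Pi\xi_i$ with $\gamma\xi=\pm\xi$ tends to zero.*

*Proof.* For a subgroup $A\subset\Lambda_\Sigma^\vee$ let $\delta_i(A)$ be the proportion of the orbit $\Pi\xi_i$ annihilated by $A$. Each of the conditions $\gamma\xi=\xi$ and $\gamma\xi=-\xi$ forces a nonzero linear form to vanish. So it suffices to show $\delta_i(A)\to0$ for all $A\ne0$.

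If this fails, choose $A$ of maximal rank with $\limsup\delta_i(A)>0$. Pass to a subsequence on which $\delta_i(A)\ge c>0$. All translates of $A$ under $\Pi$ annihilate the same proportion. If two translates $A'$, $A''$ span different rational subspaces, then $\delta_i(A'+A'')\to0$ by maximality. So the sets they annihilate are asymptotically disjoint, and $A\otimes\mathbb Q$ has at most $1/c$ translates.

Now 3.2 applies to $A\otimes\mathbb Q$. It bounds the order of $\xi_i$ if $\Sigma=\emptyset$, and the order of one of its residues otherwise. This is a contradiction. $\square$

## IV. Logarithmic forms

### IV.a The base spaces

We use the following spaces $\mathcal C$ of configurations.

- **(a)** $n\ge2$, and $\mathcal C$ parametrizes $(J,\Sigma)$ with $|\Sigma|\le2$.
- **(b)** $n=1$, $\mathcal C$ parametrizes $(J,P,Q)$, and $\Sigma=\{P,Q\}$.
- **(c)** $n=1$, and $q\ge2$ is fixed. Here $\mathcal C$ parametrizes $(J,P,Q,\pm\tau)$ with $\tau\in J_Q$ of order $q$, and $\Sigma=\{P\}$.

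Over an open part of $\mathcal C$ the monodromy of $\Lambda_\Sigma$ is defined up to sign. Let $G$ be its image in $\operatorname{Aut}(\Lambda_\Sigma/3)/\pm1$. The corresponding Galois covering parametrizes configurations with a level three structure. These have no automorphisms generically, so $J$ and $\Lambda_\Sigma$ are defined over an open set of the covering.

Choose a smooth projective $G$-model $Y$ on which the complement of such an open set has simple normal crossings and satisfies the assumption of II.b. The local monodromies are quasi-unipotent and congruent to $1$ modulo $3$, hence unipotent. Let $B$ be the union of those boundary components $B_i$ whose monodromy $\exp N_i$ is nontrivial. Then $\Lambda_\Sigma$ extends over $Y\setminus B$, and the group $\Gamma$ of II.b acts on it up to sign.

**4.1 Lemma.** *No local element of $\Gamma$ acts as $\pm1$.*

*Proof.* If $g\ne1$, this is visible modulo $3$. If $g=1$, the element acts by $\exp\sum a_iN_i$ with all $a_i>0$. Suppose the sum vanishes.

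On each graded piece of $(*)$, the monodromy weight filtration is constant on the open cone spanned by the $N_i$ [CK]. So every $N_i$ vanishes on the graded pieces. The variation is of geometric origin, hence admissible. For an admissible variation, a monodromy logarithm which vanishes on the graded pieces lowers weights by at least two [SZ]. Only the weights $2$ and $3$ occur, so $N_i=0$. This contradicts the definition of $B$. $\square$

**4.2 Proposition.** *In each of the cases (a), (b), (c), the divisor $K_Y+B$ is big.*

*Proof in case (a).* The graded pieces of $(*)$ are polarized variations of Hodge structure. They extend over the boundary components with trivial monodromy [Gr], hence over $Y\setminus B$.

Their joint period map is generically immersive. Indeed, infinitesimal Torelli holds for Jacobian surfaces over $\mathbb P^1$ with $p_g>0$ and nonconstant $j$-invariant [Sa], and $j(J_P)$ is a nonconstant function of $P$. By Zuo's theorem [Zu], the complement of a normal crossing divisor which carries such a variation is of logarithmic general type. $\square$

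### IV.b Forms from Kuga varieties

Let $n=1$. Let $K$ be a finite extension of the function field of triples $(J,P,Q)$, so that $\ell=10$. Suppose that eight independent sections of $J$ are defined over $K$, up to a common sign. This holds for $K=\mathbb C(Y)$, because the monodromy on $\Lambda_\emptyset=-E_8$ is finite and trivial modulo $3$.

Let $Z$ be the nine-dimensional coarse moduli space of elliptic curves with eight arbitrary points. Evaluating the sections at $Q$ gives a point of $Z$. A general pair $(J,Q)$ is obtained by blowing up eight points on a plane cubic, and then the ninth base point of the resulting pencil. The values of the sections determine these eight points up to finitely many choices (compare [Lo]).

Hence $\mathbb C(Z)\subset K$, and $(J,Q)$ is defined over the algebraic closure $K_Q$ of $\mathbb C(Z)$ in $\bar K$. In the usual coordinates on $\mathbb H\times\mathbb C^8$, with $\Delta$ the cusp form of weight twelve, put
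$$\kappa_Q=\Delta(\sigma)^{5/6}\,d\sigma\wedge dz_1\wedge\dots\wedge dz_8 .$$
The differential has weight $-10$, so $\kappa_Q^6$ is a rational pluricanonical form on $Z$. Write $j_Q=j(J_Q)$. Define $K_P$, $\kappa_P$ and $j_P$ in the same way.

**4.3 Lemma.** *Let $v$ be a valuation of $K$ which is nontrivial on $K_Q$. If $v(j_Q)\ge0$, then $a_v(\kappa_Q)\ge1$. If $v(j_Q)<0$, then $a_v(\kappa_Q)\ge\frac56\,v(1/j_Q)$.*

*Proof.* The space $Z$ is the quotient by $SL_2(\mathbb F_3)$ of the eighth fibre power of the universal elliptic curve of level three. The form $\kappa_Q^6$ is holomorphic on this fibre power.

A nontrivial group element with a fixed point acts on the eight vertical directions there by one and the same root of unity $\zeta\ne1$, of order at most six. Its age is therefore at least $8/6$. By the Reid–Tai criterion [Ta], invariant pluricanonical forms extend to a resolution of the quotient when all ages are at least one. Since $Z$ is proper over the affine $j$-line, the first claim follows from 2.1.

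For the second, compactify the universal curve to a semistable surface. At a cusp $d\sigma$ is a logarithmic form. Modulo $d\sigma$, each $dz_i$ is locally the pullback of a logarithmic form on that surface. So $d\sigma\wedge dz_1\wedge\dots\wedge dz_8$ has $a_v\ge0$, while $\Delta$ vanishes like $1/j$. $\square$

Let $C_N$ be the reduced divisor of cusps on $X_1(N)$, of degree $c_N$. Let $\nu_N$ be the degree of $j$ on $X_1(N)$. Put
$$D_N=\tfrac56(j)_\infty-C_N,\qquad e_N=\deg D_N=\tfrac56\nu_N-c_N.$$

| $N$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $\nu_N$ | 3 | 4 | 6 | 12 | 12 |
| $c_N$ | 2 | 2 | 3 | 4 | 4 |
| $e_N$ | $1/2$ | $4/3$ | 2 | 6 | 6 |

For $N\ge7$ we have $\nu_N\ge24$, and the genus formula gives $\nu_N/6-c_N\ge-2$. So $e_N\ge14$ in this range. In particular $e_N>0$ for all $N\ge2$.

Suppose a point $\pm\tau\in J_Q$ of order $q$ is defined over $K$, so that $\mathbb C(X_1(q))\subset K$. For a $\mathbb Q$-divisor $D$ on this curve, let $v(D)$ be the value of a local equation. A valuation centred at a cusp has $v(C_q)\ge1$. So 4.3 gives
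$$a_v(\kappa_Q)\ge1+v(D_q)\quad\text{whenever $v$ is nontrivial on }K_Q.\tag{$**$}$$

Choose a coordinate on the base of $J$ over $K_Q$. Let $u_1,\dots,u_{12}\in K_Q$ be the positions of the nodal fibres, and let $u$ be that of $P$. Since $J$ has no automorphism moving the base, $u$ lies in the compositum $KK_Q$. For $i\ne j$ put
$$\omega_{ij}=\kappa_Q\wedge d\log\frac{u-u_i}{u-u_j}.$$

**4.4 Lemma.** *If $v$ is nontrivial on $K_Q$, then $a_v(\omega_{ij})\ge a_v(\kappa_Q)$. If $v$ is trivial on $K_Q$, then $a_v(\omega_{ij})\ge0$, and $a_v(\omega_{ij})\ge1$ unless $v(j_P)<0$. The quotients of the $\omega_{ij}$, together with $j_Q$, generate a field of transcendence degree ten.*

*Proof.* The first statement holds because every logarithmic differential has $a_v\ge0$.

If $v$ is trivial on $K_Q$, it is an integer valued valuation of the function field in one variable $KK_Q/K_Q$. Only the relative part of the last factor of $\omega_{ij}$ matters. It has logarithmic poles where $u$ specializes to $u_i$ or $u_j$, and it is regular elsewhere. At these poles $v(j_P)<0$.

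The quotients of the $\omega_{ij}$ generate the field of cross ratios of $u,u_1,\dots,u_{12}$. By Shafarevich's theorem, only finitely many non-isotrivial Jacobian surfaces have a given set of singular fibres. So $(J,P)$ is algebraic over this field. Finally $j_Q$ determines $Q$ up to finitely many choices. $\square$

*Proof of 4.2 in cases (b) and (c).* Take $K=\mathbb C(Y)$. A prime divisor of $Y$ on which $j_P$ has a pole has nontrivial monodromy on $\mathcal R_P$, so it belongs to $B$. In case (b) the same holds for $j_Q$.

In case (c) consider the forms $f\omega_{ij}^m$ with $f\in H^0(X_1(q),mD_q)$ and $m$ sufficiently divisible. By $(**)$ and 4.4 they have $a_v\ge0$ along $B$ and $a_v\ge m$ along all other prime divisors. In case (b) take for $f$ the polynomials in $j_Q$ of degree at most $5m/6$. The same estimates follow from 4.3 and 4.4.

In both cases some quotient of two such $f$ is nonconstant. In case (c) this is because $e_q>0$. Now apply 4.4 and 2.2. $\square$

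## V. Proof of the theorem

**5.1 Proof of (A).** Suppose that for some $n$ there are moduli spaces $M_i$, none of general type, whose indices tend to infinity. After passing to a subsequence, the number of multiple fibres is constant, and each multiplicity is either constant or tends to infinity.

Let $\Sigma$ be the set of points whose multiplicity tends to infinity. Multiply the class of 3.1 by the product of the constant multiplicities. This kills the residues outside $\Sigma$, so it gives a class
$$\xi_i\in\Lambda_\Sigma\otimes\mathbb Q/\mathbb Z.$$
By 3.1, the order of $\xi_i$ and the orders of all its residues tend to infinity.

For $n\ge2$ use the base space (a). For $n=1$ the index is $pq$, so $\Sigma\ne\emptyset$. Use (b) if both multiplicities grow. Otherwise use (c), with $\tau$ the residue at the fibre of constant multiplicity.

Let $O_i$ be the $\Gamma$-orbit of the pair $\pm\xi_i$. By 4.1 and 3.3, the proportion of $O_i$ fixed by any given local element tends to zero. By 4.2 and 2.3, the field $K_{O_i}$ is of general type for large $i$. Sending a polarized surface to its configuration and its class $\pm\xi_i$ defines a dominant rational map
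$$M_i\dashrightarrow Y_{O_i}/G .$$

For $n=1$ this map is generically finite, so $M_i$ is of general type.

For $n\ge2$ the map forgets the positions of the fibres of constant multiplicity. Each component of its general fibre is generically finite over a product of curves, one for each constant multiplicity $q\ge2$. This curve parametrizes the pairs $(Q,\pm\tau)$ with $\tau\in J_Q$ of order $q$. It is a connected covering of $\mathbb P^1$ of degree $\nu_q$, with $c_q$ points over each nodal fibre. So its canonical degree is
$$-2\nu_q+12n(\nu_q-c_q)\ge12e_q>0.$$
Thus the fibres are of general type. The Kodaira dimension is additive over a base of general type [Vi], so $M_i$ is of general type in this case too. This contradicts the choice of the $M_i$. $\square$

**5.2 Proof of (B).** The isometries of $H^2(S,\mathbb Z)$ fixing $k$ form the affine Weyl group of $E_8$, whose roots are the $(-2)$-classes in $k^\perp$ (compare [BP, 3.1]). The stabilizer of $h$ in this group is generated by the reflections it contains. By hypothesis it is trivial.

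So a basis of $k^\perp/\mathbb Zk$ can be chosen consistently over $M$. For general $S$ all fibres are irreducible, and this basis gives eight independent sections of $J$. Hence IV.b applies to $K=\mathbb C(M)$. The residues in 3.1 embed the function fields of $X_1(p)$ and $X_1(q)$ in $K$.

Choose nonzero rational $1$-forms $\varphi_p,\varphi_q$ on these two curves, with divisors $W_p,W_q$. Both divisors have degree at least $-2$. Put
$$\omega_P=\kappa_P\wedge\varphi_q,\qquad\omega_Q=\kappa_Q\wedge\varphi_p.$$
These forms are nonzero, because $j_Q$ is transcendental over $K_P$ and $j_P$ over $K_Q$. For every valuation $v$ of $K$ we have
$$
\begin{aligned}
a_v(\omega_P)&\ge1+v(D_p)+v(W_q),\\
a_v(\omega_Q)&\ge1+v(W_p)+v(D_q),\\
a_v(\omega_{ij})&\ge1-v(C_p)+v(D_q).
\end{aligned}
$$
The first line follows from $(**)$ for $P$ if $v$ is nontrivial on $K_P$. If $v$ is trivial on $K_P$, it holds because the wedge product of $\kappa_P$ with a $1$-form regular at $v$ is regular at $v$. The second line is symmetric, and the third follows from $(**)$ and 4.4.

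The values of $e_N$ in IV.b show that $e_pe_q>4$ for all coprime $p,q\ge2$ except the three excluded pairs. So there is a rational number $a\in(0,1)$ with
$$ae_p>2(1-a),\qquad(1-a)e_q>2a.$$
For small rational $t>0$ both divisors
$$E_p=aD_p+(1-a-t)W_p-tC_p,\qquad E_q=(1-a)D_q+aW_q$$
then have positive degree. Take $m$ sufficiently divisible, $f\in H^0(X_1(p),mE_p)$ and $f'\in H^0(X_1(q),mE_q)$. By the three estimates the $m$-canonical forms
$$f\,f'\,\bigl(\omega_P^{\,a}\,\omega_Q^{\,1-a-t}\,\omega_{ij}^{\,t}\bigr)^m$$
are regular. Their quotients include powers of all quotients of the $\omega_{ij}$, as well as a nonconstant function on $X_1(q)$. By 4.4 and 2.2, $M$ is of general type. $\square$
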